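\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\mR}{\mathcal R}
\newcommand{\mW}{\mathcal W}
\newcommand{\eps}{\epsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the wave operators of $H=(-\Delta)^\alpha+V$ on $\R^n$ for all $0<2\alpha<n$, when zero energy is regular and there are no positive eigenvalues. For a non-zero, sufficiently smooth and decaying potential they are bounded on $L^p$ for $1\le p\le\infty$ if $\alpha>\frac12$, exactly for $1<p<\infty$ if $\alpha=\frac12$, and only for $p=2$ if $\alpha<\frac12$. For $\alpha\geq\frac12$, and among potentials decaying faster than $|x|^{-2\alpha}$, we determine the required decay and H\"older regularity up to endpoints. Both conditions change form at $\alpha=\frac34$. This extends and sharpens a theorem of Erdo\u{g}an, Goldberg and Green for $\alpha>1$.
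\end{abstract}

\title[Wave operators for Schr\"odinger operators of every order]{Sharp $L^p$-continuity of wave operators for fractional Schr\"odinger operators of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $V$ be a bounded, real-valued, decaying function, and consider
$$
iu_t=(-\Delta)^\alpha u+Vu,\qquad x\in\R^n,\qquad 0<2\alpha<n.
$$
Write $H_0=(-\Delta)^\alpha$ and $H=H_0+V$. If $V=O(|x|^{-\beta})$ with $\beta>1$, the wave operators
$$
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
$$
exist and are complete for every $\alpha>0$, \cite{ZHZ}. Since
\begin{equation}\label{eq:inter}
f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*,
\end{equation}
$L^p$ bounds for $W_\pm$ carry the mapping properties of $f(H_0)$ over to $H$.

We write $\la x\ra=(1+|x|^2)^{1/2}$, $\hat x=x/|x|$ and $D=-i\nabla$. The notation $A\les B$ means $A\le CB$, and $\eps$ is a small positive number that may change from line to line. An operator is bounded on $L^p$ if the $L^p$ inequality holds on Schwartz functions. With $C^s$ the H\"older space and $C^0=L^\infty$, let
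$$
\|V\|_{\beta,s}=\|\la\cdot\ra^\beta V\|_{C^s}.
$$
We call zero energy regular if $u+H_0^{-1}Vu=0$ has no bounded solution $u\ne0$. For $\beta>2\alpha$, iterating the equation shows that such a solution is $O(\la x\ra^{2\alpha-n})$. Hence this condition follows from the one imposed in \cite{EGG}.

Erdo\u{g}an, Goldberg and Green \cite[Theorem 1.2]{EGG} proved that $W_\pm$ are bounded on $L^p$, $1\le p\le\infty$, when $\alpha>1$. Besides the spectral condition ii) below, they assume $|V|\les\la x\ra^{-\beta}$ with $\beta>n+4$ for odd $n$ and $\beta>n+3$ for even $n$. For $n\geq 4\alpha-1$ they also impose a weighted condition on $\widehat V$. To state our results, define
$$
s_*=\begin{cases}\frac{n+1}2-2\alpha,&\alpha\ge\frac34,\\[2pt] \frac n2+2-4\alpha,&\frac12\le\alpha\le\frac34,\end{cases}
\qquad\qquad \beta_*=2\alpha+\max(s_*,0).
$$
In each range $s_*$ is the larger of the two expressions.

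\begin{theorem}\label{thm:main}
Let $\alpha\ge\frac12$ and $n>2\alpha$. Suppose that $V$ is real-valued and that
\begin{enumerate}[i)]
\item $\|V\|_{\beta,s}<\infty$ for some $\beta>\beta_*$ and some $s\ge0$ with $s>s_*$,
\item zero energy is regular, and no positive number is an eigenvalue of $H$.
\end{enumerate}
Then $W_\pm$ are bounded on $L^p(\R^n)$ for $1\le p\le\infty$ if $\alpha>\frac12$, and for $1<p<\infty$ if $\alpha=\frac12$.
\end{theorem}

For $\alpha>1$ the decay condition is $\beta>\max(2\alpha,\frac{n+1}2)$. If also $n<4\alpha-1$, then i) only asks that $|V|\les\la x\ra^{-2\alpha-\eps}$, and $2\alpha$ is the scaling-critical rate. If $n\ge4\alpha-1$ one may instead keep the conditions on $\widehat V$ from \cite{EGG}. Then $\beta>\max(2\alpha,\frac n2+1)$ suffices, see Proposition~\ref{prop:fourier}. Neither exponent in Theorem~\ref{thm:main} can be lowered within the class $\beta>2\alpha$.

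\begin{theorem}\label{thm:sharp}
Let $\alpha\ge\frac12$, $n>2\alpha$, $\beta>2\alpha$ and $s\ge0$. Suppose that $s<s_*$ or $\beta<\beta_*$. Then there are $p_0>1$ and real potentials $V$, satisfying ii) and with $\|V\|_{\beta,s}$ arbitrarily small, such that $W_\pm$ are unbounded on $L^p$ for all $p\le p_0$ and all $p\ge p_0'$.
\end{theorem}

The ranges of $\alpha$ and $p$ are optimal in a stronger sense. The next theorem concerns every non-zero potential in its class, and it needs no spectral assumption.

\begin{theorem}\label{thm:neg}
Let $0<\alpha\le\frac12$ and $n>2\alpha$. Let $V\in C^1$ be real-valued and not identically zero, with $|V|+|\nabla V|\les\la x\ra^{-\beta}$ for some $\beta>2$. Then $W_\pm$ are unbounded on $L^1$ and on $L^\infty$. If $\alpha<\frac12$, they are unbounded on $L^p$ for every $p\ne2$.
\end{theorem}

\begin{corollary}
Let $0<2\alpha<n$, and let $V\not\equiv0$ be a real Schwartz function satisfying ii). The set of $p$ for which $W_\pm$ are bounded on $L^p$ is $[1,\infty]$ if $\alpha>\frac12$, is $(1,\infty)$ if $\alpha=\frac12$, and is $\{2\}$ if $\alpha<\frac12$.
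\end{corollary}

By \eqref{eq:inter}, the free dispersive bounds recorded in \cite[Section 1]{EGG} pass to $H$.

\begin{corollary}
If $\alpha>\frac12$ and $V$ is as in Theorem~\ref{thm:main}, then
$$
\big\|e^{-itH}H^{\frac{\gamma-n}{2\alpha}}P_{ac}(H)\big\|_{L^1\to L^\infty}\les|t|^{-\frac{\gamma}{2\alpha}},\qquad 0<\gamma\le n\alpha.
$$
\end{corollary}

We do not decide the endpoints $s=s_*$ and $\beta=\beta_*$. Nor do we treat $\beta\le2\alpha$, threshold obstructions, or embedded eigenvalues.

The $L^p$ theory of wave operators began with Yajima's work \cite{Yaj} on $\alpha=1$. On $\R^3$, Beceanu and Schlag \cite{BS,BS2} proved structure formulas, including one for small scaling-critical potentials. Integer $\alpha$ with $n>2\alpha$ was treated by Erdo\u{g}an and Green \cite{EG,EG2}. For recent work on threshold obstructions at integer orders see \cite{CMY,CSWY}, and for fractional dispersive estimates see \cite{EGGd}. We know of no published $L^p$ bounds for $W_\pm$ when $\alpha<1$.

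On the negative side, for integer $\alpha$ it was shown in \cite{EGGc}, following Goldberg and Visan \cite{GV}, that $L^\infty$ boundedness can fail when $s<\frac{n+1}2-2\alpha$. In those examples a potential of frequency $N$ reflects waves of frequency $N$, and we use the same mechanism for $\alpha>\frac34$. The same kind of potential acts as a diffraction grating on waves of frequency $N^2$. This second effect is the stronger one when $\alpha<\frac34$. Hoshiya and Taira \cite{HT} found unboundedness for all $p\neq2$ in a different setting, that of long-range scattering.

From now on $a=2\alpha$. For $\kappa>0$ let
$$
\mR_0^\pm(\kappa)=(H_0-\kappa^a\mp i0)^{-1},\qquad \mR_0=\mR_0^+,\qquad E(\kappa)=\delta(|D|-\kappa).
$$
Then $\mR_0^+-\mR_0^-=c(\kappa)E$, where $c(\kappa)=\frac{2\pi i}a\kappa^{1-a}$. For a potential $U$ put
$$
\mR_U=(1+\mR_0U)^{-1}\mR_0,\qquad T_U=U(1+\mR_0U)^{-1}=U-U\mR_UU .
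$$
We have $T_U\mR_0=U\mR_U$, $\mR_0T_U=\mR_UU$, and
\begin{equation}\label{eq:diff}
T_{U}-T_{U'}=(1-T_U\mR_0)(U-U')(1-\mR_0T_{U'}).
\end{equation}
Since $W_+u=\overline{W_-\bar u}$, we only consider $W=W_-$. Its stationary representation (see \cite{Ag,ZHZ,EGG}) is
\begin{equation}\label{eq:stat}
W=I-\int_0^\infty\mR_0T_VE\,d\kappa=\int_0^\infty(1+\mR_0V)^{-1}E\,d\kappa .
\end{equation}

Our main tool is a kernel estimate for frequency-localized pieces of \eqref{eq:stat}. It uses only $L^2$ resolvent bounds and commutators with translations, rotations and dilations, in the spirit of Beals' characterization of pseudodifferential operators \cite{Be}. It loses up to half a derivative and half a power of decay. We recover this loss in the first Born term by a formula of Yajima. In the other terms we recover it by factoring the scattering at separated spatial scales.

Section~\ref{sec:born} states the kernel estimate and sums the Born series. Section~\ref{sec:low} treats low energies for all $\alpha>0$, and Section~\ref{sec:loc} proves the kernel estimate. Section~\ref{sec:high} treats high energies and completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:sharp} and \ref{thm:neg} are proved in Section~\ref{sec:counter}.

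\section{Born Series}\label{sec:born}

In Sections~\ref{sec:born}--\ref{sec:high} we have $n\ge2$. A \emph{cut-off} is a function in $C_c^\infty(\R^n\setminus\{0\})$. For a function $m$ and $\lambda>0$ we write
$$
m^\lambda=m(D/\lambda),\qquad \mu=\lambda^{1-a},\qquad I_\lambda=[\lambda/4,4\lambda].
$$
The operator norm on $L^2$ is $\|\cdot\|$. By Schur's test, all $L^p$ operator norms are dominated by the norm of admissible kernels,
$$
\|B\|_{\ad}=\sup_x\int|B(x,y)|\,dy+\sup_y\int|B(x,y)|\,dx .
$$
For a family of operators $T(\kappa)$, $\kappa\in I_\lambda$, define
$$
B^\pm[T]=\int_0^\infty\chi_1^\lambda\,\mR_0^\pm(\kappa)\,T(\kappa)\,E(\kappa)\,\chi_2^\lambda\,d\kappa .
$$
Here $\chi_1,\chi_2$ are cut-offs, and $\chi_2$ is supported in $\frac14<|\xi|<4$. Bounds for $B^\pm[T]$ are always asserted for all such cut-offs, with constants depending on them.

Fix a radial cut-off $\psi\geq0$, supported in $\frac12\le|\xi|\le2$, with $\sum_{\lambda\in2^{\mathbb Z}}\psi^\lambda=I$. Fix also a radial cut-off $\chi$ equal to one on $\frac18\le|\xi|\le8$. Put
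$$
\mR^\flat=(1-\chi^\lambda)\mR_0,\qquad B_\lambda=\chi^\lambda(I-W)\psi^\lambda .
$$
By \eqref{eq:stat}, $B_\lambda$ is of the form $B^+[T_V]$.

Let $w_0>0$ be radially decreasing, with $\int_0^\infty w_0(r)^2dr\les1$. Outside of Lemmas~\ref{lem:free} and \ref{lem:loc}, and unless stated otherwise, we take $w_0=\la x\ra^{-\nu}$ with $\nu>\frac12$ sufficiently close to $\frac12$. The following bounds are standard.

\begin{lemma}\label{lem:free}
Let $\kappa\in I_\lambda$, let $\chi_1$ be a cut-off, and let $G(\kappa)$ be $\chi_1^\lambda E(\kappa)$ or $\mu^{-1}\chi_1^\lambda\mR_0^\pm(\kappa)$. For all $j,k\geq0$:
\begin{enumerate}[i)]
\item the convolution kernel satisfies $|G(\kappa)(x)|\les\lambda^{n-1}\la\lambda x\ra^{-\frac{n-1}2}$;
\item $\|w_0G(\kappa)w_0\|\les1$ and $\int_{I_\lambda}\|w_0G(\kappa)u\|_2^2\,d\kappa\les\|u\|_2^2$;
\item $|(\lambda\partial_\kappa)^j\mR^\flat(\kappa)(x)|\les|x|^{a-n}\la\lambda x\ra^{-2a}$;
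\item $|(\lambda\partial_\kappa)^j\chi_1^\lambda\mR_0^\pm(\kappa)(x)|\les\lambda^{n-a}\la\lambda x\ra^{-k}$ when $\pm x$ lies in a closed cone disjoint from the support of $\chi_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\chi_1^\lambda\mR_0^\pm$ is $\lambda^{2-a}(-\Delta-\kappa^2\mp i0)^{-1}$ composed with a cut-off. This gives i). At $\lambda=1$, the symbol of $\mR^\flat$ has order $-a$ at infinity, and near the origin it differs from a constant by a symbol of order $a$. This gives iii), see \cite[Lemmas 2.3 and 2.4]{EGG}. Part iv) is non-stationary phase in $\mR_0^\pm=\pm i\int_0^\infty e^{\pm it(\kappa^a-H_0)}dt$.

For ii) we follow Agmon and H\"ormander \cite{AH}. After a partition of unity and a rotation, $\xi_1\ge|\xi|/2$ on the support of $\chi_1$. Near the sphere $|\xi|=\kappa$, the function $|\xi|^a-\kappa^a$ is then a smooth positive multiple of $\xi_1-(\kappa^2-|\xi'|^2)^{1/2}$. Hence $\mu^{-1}\chi_1^\lambda\mR_0^\pm$ is a convolution in $x_1$ with operators on $L^2(\R^{n-1})$ of norm
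\begin{equation}\label{eq:causal}
\les\one_{\pm x_1>0}+\la\lambda x_1\ra^{-2}.
\end{equation}
This proves the first bound. The second bound for $E$ follows by integrating $\|w_0Eu\|_2^2\les\la Eu,u\ra$ in $\kappa$. For the resolvents it then follows from the $L^2$ boundedness of the Hilbert transform in $\kappa$.
\end{proof}

Given $R\ge1$, let $Z$ denote any of the vector fields
$$
R\partial_j,\qquad x_j\partial_k-x_k\partial_j,\qquad x\cdot\nabla .
$$
We let them act on families by $Z\cdot T=[Z,T]$ in the first two cases, and by $Z\cdot T=[Z,T]-\kappa\partial_\kappa T$ in the third. These actions obey the product rule. Let $e_Z=1$ for $Z=x\cdot\nabla$ and $e_Z=0$ otherwise. For smooth $U$,
\begin{equation}\label{eq:Z}
Z\cdot E=e_ZE,\quad Z\cdot\mR_0^\pm=ae_Z\mR_0^\pm,\quad Z\cdot\mR_U=ae_Z\mR_U-\mR_U(ZU+ae_ZU)\mR_U.
\end{equation}
The next lemma is the kernel estimate. We prove it in Section~\ref{sec:loc}.

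\begin{lemma}\label{lem:loc}
Let $\lambda,R\ge1$ and $1\le M\le\lambda R$. Suppose that $T(\kappa)$ is smooth in $\kappa\in I_\lambda$, that its kernel is supported in $|x|,|y|\le10R$, and that
\begin{equation}\label{eq:hyp}
\mu\,\big\|w_0^{-1}(Z_1\cdots Z_j\cdot T)(\kappa)\,w_0^{-1}\big\|\les_jAM^j,\qquad j\ge0 .
\end{equation}
Put $\delta=M/\lambda$, $L(y)=\delta(1+|y|/R)$ and
$$
\rho_k(x,y)=1+\frac{\big||x|-|y|\big|}{\delta}+\Big(\frac{|x-y|}{L(y)}\Big)^k .
$$
Let $K$ be the kernel of $B^\pm[T]$ or of its adjoint. Then for $k\ge1$ and $t\ge0$,
\begin{align}
\|\rho_k(\cdot,y)K(\cdot,y)\|_2&\les AM^{\frac n2}\big(\delta L(y)^{n-1}\big)^{-\frac12},\label{eq:loc2}\\
\int_{|x-y|\ge tL(y)}|K(x,y)|\,dx&\les AM^{\frac n2}\la t\ra^{-k}.\label{eq:loc1}
\end{align}
In particular $\|B^\pm[T]\|_{\ad}\les AM^{n/2}$. This last bound uses \eqref{eq:hyp} only for $j\le n$.
\end{lemma}

For the first Born term one can do better.

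\begin{lemma}\label{lem:first}
Let $\lambda,R\ge1$ and $0\le\theta\le\frac12$, and let $f$ be supported in $|x|\le5R$. For every $\eps>0$,
$$
\|B^\pm[f]\|_{\ad}\les(\lambda R)^\eps\,\lambda^{1-a+\theta}\big(1+\lambda^{\frac n2-2\theta-s}\big)R^{\frac n2+1-\theta}\,\|f\|_{C^s}.
$$
\end{lemma}

\begin{proof}
By complex conjugation we may take the $+$ sign. Let $\|f\|_{C^s}=1$. Split $f$ into Littlewood--Paley pieces of frequencies $N\ge1/R$, the first piece containing all lower frequencies. Only the $O(\log2\lambda R)$ pieces with $N\les\lambda$ contribute. Since $\frac n2\ge2\theta$, it suffices to bound the contribution of each piece by
$$
(\lambda R)^\eps\mu R\,(NR)^{\frac n2}\min\Big(1,\frac{\lambda}{RN^2}\Big)^{\frac12}\la N\ra^{-s}.
$$
A piece with $N>1/R$ equals $N^{-2}\Delta g$, where $|\partial^\gamma g|\les N^{|\gamma|}\la N\ra^{-s}\la x/R\ra^{-n-1}$. The first piece obeys these bounds itself. We dilate by $R$, cut $g$ (or the first piece) smoothly into unit cubes, and use the translation invariance of $\|\cdot\|_{\ad}$. This reduces matters to
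\begin{equation}\label{eq:unit}
\|B^+[f]\|_{\ad}\les\lambda^\eps\mu N^{\frac n2}\min(1,\lambda/N^2)^{\frac12},\qquad1\le N\les\lambda .
\end{equation}
Here $f=N^{-2}\Delta g$ (or $f=g$ if $N=1$), $g$ is supported in the unit ball, and $|\partial^\gamma g|\les N^{|\gamma|}$.

Lemma~\ref{lem:loc}, with $R=1$, $M\approx N$ and $A=\mu$, proves \eqref{eq:unit} when $N^2\le\lambda$. Let $N^2>\lambda$, fix $y$, and put $r_0=\lambda^{\eps-1}N\la y\ra$. By \eqref{eq:loc1}, the region $|x-y|\ge r_0$ contributes $O(\lambda^{-1}\mu N^{n/2})$ to $\int|K(x,y)|dx$. This is acceptable.

For the remaining region we use Yajima's formula \cite{Yaj} for the operator $\Gamma=\int(-\Delta-\kappa^2-i0)^{-1}fE\,d\kappa$. It reads
$$
\Gamma u(x)=c\int_{S^{n-1}}\int_0^\infty Y(x\cdot\omega-\tfrac r2,\omega)\,u(x-r\omega)\,dr\,d\omega,
$$
where $Y(\tau,\omega)=\int_0^\infty e^{i\sigma\tau}\sigma^{n-2}\widehat f(\sigma\omega)\,d\sigma$. To derive it, write $(2\eta\cdot k+|k|^2-i0)^{-1}=i\int_0^\infty e^{-it(2\eta\cdot k+|k|^2)}dt$, and substitute $k=\sigma\omega$, $r=2t\sigma$. Plancherel's theorem gives
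$$
\|\la\tau\ra Y\|_{L^2(\R\times S^{n-1})}^2\les N^{-4}\int\la k\ra^{n+1}\big(|\widehat g|^2+|\nabla\widehat g|^2\big)dk\les N^{n-3}.
$$
Moreover, for every $r_1>0$,
$$
\int_0^{r_1}\int_{S^{n-1}}\la y\cdot\omega+\tfrac r2\ra^{-2}\,d\omega\,dr\les\frac{r_1}{\la y\ra}.
$$
This is trivial for $|y|\le1$. For $r_1\ge|y|\geq1$, integrate in $r$ first. In the remaining case the inner integral is $O(1/|y|)$, because $\hat y\cdot\omega$ has bounded density on $[-\frac34,\frac34]$. By Cauchy--Schwarz,
\begin{equation}\label{eq:Gamma}
\int_{|x-y|\le r_1}|\Gamma(x,y)|\,dx\les N^{\frac{n-3}2}(r_1/\la y\ra)^{\frac12}.
\end{equation}
The function $\chi_1(\xi)\chi_2(\eta)(|\xi|^2-|\eta|^2)/(|\xi|^a-|\eta|^a)$ is in $C_c^\infty(\R^{2n})$. Hence $K$ is $\lambda^{2-a}$ times the convolution of $\Gamma(x,y)$ with an $L^1$-normalized Schwartz function of scale $1/\lambda$. Since $1/\lambda\le\min(1,r_0)$, \eqref{eq:Gamma} gives
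$$
\int_{|x-y|\le r_0}|K(x,y)|\,dx\les\lambda^{2-a}N^{\frac{n-3}2}(\lambda^{\eps-1}N)^{\frac12}.
$$
This is bounded by the right side of \eqref{eq:unit}. The integral in $y$ is estimated in the same way.
\end{proof}

We treat the higher terms in two settings at once. The second arises from low energies after rescaling.
\begin{enumerate}
\item[(H)] $a\ge1$, $\lambda\ge1$ is dyadic, $w=w_0$, and $[f]=\|f\|_{2\nu,s}$.
\item[(L)] $\lambda=1$, $w^2=w_0^2+|x|^{-a}\one_{|x|\le1}$, and $[f]=\|w^{-2}f\|_\infty$.
\end{enumerate}
In both settings $\mu\le1$. Let $\phi$ be the Fourier transform of a smooth function supported in the unit ball. Then $\|w_0^{-1}\phi^\lambda w\|\les1$, because $w\in L^2_{loc}$. We can choose $\phi$ without zeros on the supports of any given cut-offs. For $\kappa\in I_\lambda$ we have
\begin{equation}\label{eq:R0}
\|w\mR_0w\|\les\mu,\qquad\big\|\one_{|x|\le10R}\,w\,(\kappa\partial_\kappa)^j\mR_0\,w\,\one_{|x|\le10R}\big\|\les\mu(\lambda R)^j .
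\end{equation}
Indeed, $(\kappa\partial_\kappa)^j\mR^\flat$ has a symbol of size $(\lambda+|\xi|)^{-a}$. This suffices in (H), and by Hardy's inequality also in (L). By homogeneity, the kernel of $(\kappa\partial_\kappa)^j\chi^\lambda\mR_0$ is a sum of terms $(\lambda(x-y))^\gamma\,\chi_\gamma^\lambda\mR_0(x-y)$, with $|\gamma|\le j$ and cut-offs $\chi_\gamma$. Expand the monomial, factor $\phi^\lambda$ out on both sides, and use Lemma~\ref{lem:free} ii).

Call a real potential $U$ \emph{tame} if $[U]\les1$ and $\mR_U$ exists on $I_\lambda$ with $\|w\mR_Uw\|\les\mu$. In (H) we always take $\lambda$ so large that the first condition implies the second, see Lemma~\ref{lem:lap}. A \emph{word} is a product
$$
T=f_0\mR_{U_1}f_1\cdots\mR_{U_k}f_k,\qquad k\ge0,
$$
with tame $U_j$. Let $\Theta=\sum N^{\frac n2-s}$, the sum being over dyadic $1\le N\le\lambda$. In (L), $\Theta=1$.

\begin{lemma}\label{lem:word}
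If all $f_j$ and $U_j$ are supported in $|x|\le5R$, where $R\ge1$, then
$$
\|B^\pm[T]\|_{\ad}\les\mu^{k+1}\,\Theta\,R^{\frac n2}\prod_j[f_j].
$$
In (L), if $R\les1$, the factor $[f_0]$ may be replaced by $\|f_0/w\|_2$.
\end{lemma}

\begin{proof}
Take a real $\varphi\in C_c^\infty(|x|<1)$ with integral one, whose moments of orders $1,\dots,\lceil s\rceil$ vanish. For dyadic $1\le N<\lambda$, let $T^{(N)}$ be the word obtained by convolving every $f_j$ and $U_j$ with $N^n\varphi(N\cdot)$. Let $T^{(\lambda)}=T$ and $T^{(1/2)}=0$. It suffices to show that Lemma~\ref{lem:loc} applies to $B^\pm[T^{(N)}-T^{(N/2)}]$ with
\begin{equation}\label{eq:AM}
M=NR,\qquad A=\mu^{k+1}N^{-s}\prod_j[f_j].
\end{equation}
Change one factor at a time, using $\mR_U-\mR_{U'}=\mR_U(U'-U)\mR_{U'}$. This writes $T^{(N)}-T^{(N/2)}$ as a sum of words. In each of them one potential gains $N^{-s}$ in the norm $\|w^{-2}\cdot\|_\infty$.

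If $N<\lambda$, all potentials are smooth, and each application of $Z$ to one of them costs $NR$. So \eqref{eq:hyp} follows from \eqref{eq:Z} and $\mu\le1$.

If $N=\lambda$, replace each word $T'$ by $\phi^\lambda T'\phi^\lambda$, and $\chi_i$ by $\chi_i/\phi$. This does not change $B^\pm[T']$. Expand the commutators and let the vector fields fall on $\phi^\lambda$. Each of them costs $\lambda R$. So does each $\kappa\partial_\kappa$, by \eqref{eq:R0} and the identity $\partial_\kappa\mR_U=(1-\mR_UU)(\partial_\kappa\mR_0)(1-U\mR_U)$. This gives \eqref{eq:hyp}. For the last claim, estimate the leftmost factor $w_0^{-1}\phi(D)f_0w^{-1}$ by its Hilbert--Schmidt norm.
\end{proof}

We now sum over spatial scales. Fix $\zeta\in C_c^\infty(|x|<2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $|x|\le1$. Let $V^R=\zeta(\cdot/R)V$. Fix a dyadic $R_0\geq1$, and put $f_{R_0}=V^{R_0}$ and $S_{R_0}=T_{V^{R_0}}$. For dyadic $R>R_0$ put
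$$
f_R=V^R-V^{R/2},\qquad S_R=T_{V^R}-T_{V^{R/2}} .
$$

\begin{prop}\label{prop:sum}
In either setting, suppose that $V$ and all $V^R$, $R\ge R_0$, are tame. Suppose that there are $b>\frac{n-1}2$, $\eps>0$ and $\gamma,\eta\les1$ such that, for $R>R_0$,
$$
[f_R]\les\gamma R^{-b},\qquad\gamma\mu^2\Theta+\|B^\pm[S_{R_0}]\|_{\ad}\les\eta,\qquad\|B^\pm[hf_R]\|_{\ad}\les_h\eta R^{-\eps}.
$$
Here $h$ is any smooth function of $\hat x$. Then $\|B^\pm[T_V]\|_{\ad}\les\eta$.
\end{prop}

\begin{proof}
By \eqref{eq:diff} and Lemma~\ref{lem:free} ii), the series $\sum_RB^\pm[S_R]$ converges to $B^\pm[T_V]$ in the $L^2$ operator norm. Suppose that, for some $\sigma\ge0$,
\begin{equation}\label{eq:boot}
\|B^\pm[S_R]\|_{\ad}\les\eta R^\sigma\qquad\text{for all }R\geq R_0.
\end{equation}
This holds with $\sigma=n/2$, by \eqref{eq:diff}, Lemma~\ref{lem:word} and the hypotheses. We show that $\sigma$ can be decreased by a fixed positive amount. After finitely many steps the exponent is negative, and the proposition follows.

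For $R>R_0$, \eqref{eq:diff} gives
$$
S_R=\Big(1-\sum_{R_1\le R}S_{R_1}\mR_0\Big)f_R\Big(1-\sum_{R_2<R}\mR_0S_{R_2}\Big).
$$
Expand this into $O(\log^2R)$ terms. The term $f_R$ is covered by the hypothesis. For any other term let $\Pi$ be the product of the one or two radii $R_i$ that occur. Each $S_{R_i}$ is a sum of words with $\prod[f_j]\les R_i^{-b}$. If $\Pi\ge R/1000$, Lemma~\ref{lem:word} therefore bounds the term by $\eta R^{\frac n2-2b}$. This is a negative power of $R$, since $2b>n-1\ge\frac n2$.

Let $\Pi<R/1000$. Split $f_R$ into finitely many pieces $f=hf_R$, each supported where $|\hat x-e|\le\frac1{20}$ for some unit vector $e$. Let $\chi_e(\xi)=\chi(\xi)\zeta(4(\hat\xi-e))$, and write
$$
\mR_0=c\,\chi_e^\lambda E+\Lambda_e,\qquad\Lambda_e=\mR^\flat+(\chi-\chi_e)^\lambda\mR_0^++\chi_e^\lambda\mR_0^- .
$$
We use this for the resolvent to the right of $f$. For the one to the left we use it with $-e$ in place of $e$.

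The kernel $\Lambda_e(z)$ is only evaluated where $|z|\approx R$ and $|\hat z-e|\le\frac18$. This stays true after the mollifications in the proof of Lemma~\ref{lem:word}. By Lemma~\ref{lem:free} iii) and iv), the kernel is $O(\lambda^{n-a}(\lambda R)^{-n-a})$ there. The same holds after any applications of $Z$ and $\kappa\partial_\kappa$, since the angular derivatives of $\chi_e$ vanish near the direction $e$. With the weight $w$ on both sides, these restricted kernels have Hilbert--Schmidt norm $O(\mu/R)$. The same is true of $\Lambda_{-e}$. The proof of Lemma~\ref{lem:word} therefore bounds every term containing $\Lambda_{\pm e}$ by
\begin{equation}\label{eq:rem}
\mu^2\Theta R^{\frac n2-1}[f]\les\eta R^{-\frac12}.
\end{equation}

The remaining terms factor. The operator
$$
\Sigma[T']=B^+[T']-B^-[T']=\int c\,\chi_1^\lambda ET'E\chi_2^\lambda\,d\kappa
$$
acts separately on each sphere $|\xi|=\kappa$. Thus $E(\kappa)\Sigma[T']=c\,\chi_1^\lambda E(\kappa)T'(\kappa)E(\kappa)\chi_2^\lambda$. With suitable cut-offs in each factor, it follows that
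$$
B^\pm[T\,c\chi_e^\lambda E\,T']=B^\pm[T]\,\Sigma[T'].
$$
Up to sign, the remaining terms therefore contribute
\begin{equation}\label{eq:fact}
B^\pm[f]\,\Sigma[S_{R_2}],\qquad B^\pm[S_{R_1}]\,\Sigma[f],\qquad B^\pm[S_{R_1}]\,\Sigma[f]\,\Sigma[S_{R_2}].
\end{equation}
By \eqref{eq:boot}, each has norm $\les\eta R^{-\eps}\Pi^\sigma\le\eta R^{\sigma-\eps}$.
\end{proof}

\section{Low Energies}\label{sec:low}

At bounded energies no smoothness is needed, and every order is allowed.

\begin{prop}\label{prop:low}
Let $0<a<n$ and $|V|\les\la x\ra^{-\beta}$ with $\beta>\max(a,\frac{n+1}2)$. Assume condition ii) of Theorem~\ref{thm:main}. Then for every dyadic $\Lambda$ the operator $\sum_{\lambda\le\Lambda}W\psi^\lambda$ is bounded on $L^p$, $1\le p\le\infty$.
\end{prop}

We keep these hypotheses in the next two lemmas.

\begin{lemma}\label{lem:inv}
Let $U=V$, or $U=V^R$ with $R$ large. Uniformly in $U$ and in $0\le\kappa\le4\Lambda$, the operator $1+\mR_0U$ is invertible on $L^\infty$, and $\|\la x\ra^{\beta/2}T_U\la x\ra^{\beta/2}\|\les1$.
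\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, $|\mR_0(\kappa)(x)|\les|x|^{a-n}+|x|^{-\frac{n-1}2}$ in this range of $\kappa$. Hence $\mR_0V$ is compact on $L^\infty$, is norm continuous in $\kappa$, and is the uniform limit of $\mR_0V^R$. For the first claim we need only exclude bounded solutions of $u=-\mR_0Vu$. At $\kappa=0$ this is the hypothesis.

For $\kappa>0$ we use Agmon's argument \cite{Ag}. We have $\la x\ra^\nu Vu\in L^2$, so $\la x\ra^{-\nu}u\in L^2$. Then $\la x\ra Vu\in L^2$, because $\beta>\frac32$. As $\la\mR_0Vu,Vu\ra=-\la u,Vu\ra$ is real, the $H^1$ function $\widehat{Vu}$ vanishes on $|\xi|=\kappa$. Hardy's inequality gives $u\in L^2$. There are no positive eigenvalues, so $u=0$.

It follows that $\la x\ra^\beta T_U$ is bounded on $L^\infty$. Since $T_U$ equals its transpose, this operator is also bounded on $L^1(\la x\ra^{-\beta}dx)$. Interpolation gives the second claim.
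\end{proof}

\begin{lemma}\label{lem:Blow}
There is $\eps>0$ such that $\|B^\pm[T_V]\|_{\ad}\les\lambda^\eps$ for $\lambda\le\Lambda$.
\end{lemma}

\begin{proof}
Dilate so that the frequency becomes $1$. This preserves $\|\cdot\|_{\ad}$. The new potential, still called $V$, is bounded by a multiple of
$$
v^2=\lambda^{-a}\la x/\lambda\ra^{-\beta}\le\lambda^{t-a}|x|^{-t},\qquad0\le t\le\beta,
$$
where $\lambda$ is the original frequency. Taking $t=a$ and $t=\beta$ shows that $v\les w$ in setting (L). Choose $R_0$ large. Then Lemma~\ref{lem:inv} says that $\|v^{-1}T_Uv^{-1}\|\les1$ for $U=V$ and for $U=V^R$, $R\ge R_0$. Since $\mR_U=\mR_0-\mR_0T_U\mR_0$, these potentials are tame.

We apply Proposition~\ref{prop:sum} with $\gamma=\lambda^{\beta-a}$ and $b=\beta-2\nu$. Lemma~\ref{lem:first}, with $s=0$ and $\theta=\frac12$, gives $\|B^\pm[hf_R]\|_{\ad}\les\gamma R^{\frac{n+1}2-\beta+\eps}$. Finally, the choice $t=a+2\eps<\min(n,\beta)$ gives
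$$
\|V^{R_0}/w\|_2^2\les\int_{|x|\le2R_0}v^2\,dx\les\lambda^{2\eps}.
$$
So $\|B^\pm[S_{R_0}]\|_{\ad}\les\lambda^\eps$, by the last claim of Lemma~\ref{lem:word}.
\end{proof}

It remains to pass from $B_\lambda$ to $W\psi^\lambda$. Write $Y=O_p(\eta)$ if $\|(\lambda\partial_\kappa)^jY(\kappa)\|_{p\to p}\les_j\eta$ on $I_\lambda$ for all $j$. On $[\lambda/2,2\lambda]$ such a family equals $\int Y_te^{it\kappa/\lambda}dt$, where $\|Y_t\|_{p\to p}\les\eta\la t\ra^{-j}$ for all $j$. Also $\|e^{it|D|/\lambda}\chi^\lambda\|_{p\to p}\les\la t\ra^n$. Hence, for any family $X$,
\begin{equation}\label{eq:pull}
\Big\|\int YXE\psi^\lambda\,d\kappa\Big\|_{p\to p}\les\eta\,\Big\|\int XE\psi^\lambda\,d\kappa\Big\|_{p\to p}.
\end{equation}
Take $X=\chi^\lambda(1+\mR_0V)^{-1}$, so that the integral on the right is $\psi^\lambda-B_\lambda$. Suppose that $Q=(1+\mR^\flat V)^{-1}$ exists on $L^\infty$. Applying $1-\chi^\lambda$ to the equation $u+\mR_0Vu=E\psi^\lambda u_0$ gives $(1+\mR^\flat V)u=\chi^\lambda u$. Thus $W\psi^\lambda=\int QXE\psi^\lambda d\kappa$. Let $\tilde\chi$ be a cut-off equal to one on the support of $\chi$, and let $Q_0$ be independent of $\kappa$. If $(Q-Q_0)\tilde\chi^\lambda=O_p(\eta)$, then \eqref{eq:pull} gives
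\begin{equation}\label{eq:off}
\|W\psi^\lambda-Q_0(\psi^\lambda-B_\lambda)\|_{p\to p}\les\eta\,(1+\|B_\lambda\|_{p\to p}).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
It suffices to treat $p=1,\infty$. First let $\lambda$ be small. The multiplier $\mR^\flat-H_0^{-1}$ and its $\lambda\partial_\kappa$ derivatives obey symbol estimates of size $\lambda^\eps|\xi|^{-a-\eps}$. Their kernels are therefore $O(\lambda^\eps|x|^{a+\eps-n})$, and $(\mR^\flat-H_0^{-1})V=O_\infty(\lambda^\eps)$. So for $p=\infty$, \eqref{eq:off} holds with $Q_0=(1+H_0^{-1}V)^{-1}$ and $\eta=\lambda^\eps$.

For $p=1$ write
\begin{equation}\label{eq:Q1}
Q-I=-\mR^\flat(1+V\mR^\flat)^{-1}V .
\end{equation}
Here $\mR^\flat=O_1(\lambda^{-a})$ by Lemma~\ref{lem:free} iii), and $(1+V\mR^\flat)^{-1}=O_1(1)$ by transposition. The kernel of $\tilde\chi^\lambda$ is $O(\lambda^{a+\eps}|x|^{a+\eps-n})$, so $\|V\tilde\chi^\lambda\|_{1\to1}\les\lambda^{a+\eps}$. Hence \eqref{eq:off} holds with $Q_0=I$ and $\eta=\lambda^\eps$.

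In both cases Lemma~\ref{lem:Blow} gives $W\psi^\lambda=Q_0\psi^\lambda+O(\lambda^\eps)$. The partial sums over small $\lambda$ are thus uniformly bounded on $L^p$. They converge strongly on $L^2$, so the limit is bounded on $L^p$.

Finitely many $\lambda$ remain. For each of them, widen $\chi$ to $\zeta(\xi/N)-\zeta(N\xi)$. The kernel of $\mR^\flat$ is then the sum of a part with $L^1$ norm $O(N^{-a})$ and a part of size $O(N^{-n}\la x/N\ra^{-n-a})$. Since $V$ decays, $\|\mR^\flat V\|_{\infty\to\infty}\le\frac12$ for large $N$. Using \eqref{eq:Q1} for $p=1$, we get $Q=O_p(1)$. Lemma~\ref{lem:Blow} and \eqref{eq:off} finish the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:loc}}\label{sec:loc}

Let $\mathcal K$ be the class of finite linear combinations, with bounded coefficients, of the kernels of $B^\pm[M^{-j}Z_1\cdots Z_j\cdot T]$ with arbitrary cut-offs. We first show that every $K\in\mathcal K$ satisfies
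\begin{equation}\label{eq:base}
\|K(\cdot,y)\|_2+\|K(y,\cdot)\|_2\les A\lambda^{\frac n2}(1+|y|/R)^{-\frac{n-1}2}.
\end{equation}
The right side equals that of \eqref{eq:loc2}. Each of the operators has the form $\mu\int G_1T'G_2\,d\kappa$, with $G_1,G_2$ as in Lemma~\ref{lem:free} and $\mu\|w_0^{-1}T'w_0^{-1}\|\les A$. We apply the dual of the integral bound in ii) to $G_1$, and then i) to $G_2$. This gives
\begin{align*}
\|K(\cdot,y)\|_2^2&\les A^2\int_{I_\lambda}\int_{|z|\le10R}w_0(z)^2|G_2(\kappa)(z-y)|^2\,dz\,d\kappa\\
&\les A^2\lambda^n\int_{|z|\le10R}\frac{w_0(z)^2}{|z-y|^{n-1}}\,dz .
\end{align*}
The last integral is $O(1)$ by rearrangement. For $|y|\ge20R$ it is $O((R/|y|)^{n-1})$, because $w_0^2\les|z|^{-1}$. Exchanging the roles of $G_1$ and $G_2$ completes the proof of \eqref{eq:base}.

The class $\mathcal K$ is preserved by $\lambda^{-1}\nabla_x$, $\lambda^{-1}\nabla_y$, $\lambda^2\Delta_x^{-1}$ and $\lambda^2\Delta_y^{-1}$, which only change the cut-offs. Let $S_x=x\cdot\nabla_x$ and $\Omega^x_{jk}=x_j\partial_{x_k}-x_k\partial_{x_j}$, and put
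$$
P=\nabla_x+\nabla_y,\qquad\Omega_{jk}=\Omega_{jk}^x+\Omega_{jk}^y,\qquad S=S_x+S_y .
$$
On kernels, $RP$, $\Omega_{jk}$ and $S+n$ are the commutators with the fields $Z$. By \eqref{eq:Z} and an integration by parts in $\kappa$, the commutator $[Z,B^\pm[T']]$ equals $B^\pm[Z\cdot T']$ plus terms $B^\pm[T']$ with other cut-offs. So $\mathcal K$ is also preserved by $M^{-1}RP$, $M^{-1}\Omega_{jk}$ and $M^{-1}S$.

To bound the weight $|x-y|$, we use the identity
$$
(x_j-y_j)\Delta_x=\sum_k(\Omega_{jk}-y_jP_k+y_kP_j)\partial_{x_k}+(S-y\cdot P)\partial_{x_j}.
$$
Apply it to $\Delta_x^{-1}K$. It shows that $(x_j-y_j)K=\sum c_i(y)K_i$, with $K_i\in\mathcal K$ and $|c_i(y)|\les L(y)$. Iterating $k$ times and using \eqref{eq:base} bounds the contribution of the last term of $\rho_k$. For the adjoint, exchange $x$ and $y$.

For the radial weight, recall that $|x|^2\Delta_x=S_x^2+(n-2)S_x+\sum_{j<k}(\Omega^x_{jk})^2$. Hence
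$$
(|x|^2-|y|^2)\Delta_y=(S_x-S_y)(S+n-2)+\sum_{j<k}(\Omega^x_{jk}-\Omega^y_{jk})\Omega_{jk}-|x|^2(\Delta_x-\Delta_y).
$$
Apply this to $\tilde K=\lambda^2\Delta_y^{-1}K\in\mathcal K$, and divide by $\lambda^2(|x|+|y|)$. We obtain
$$
\big||x|-|y|\big|\,|K|\les\delta\sum_i|K_i|+\lambda^{-2}|x|\,|(\Delta_x-\Delta_y)\tilde K|,\qquad K_i\in\mathcal K .
$$
Since $\Delta_x-\Delta_y=(\nabla_x-\nabla_y)\cdot P$, for $|x|\le20R$ the last term is again bounded by a sum $\delta\sum|K_i|$.

For $|x|>20R$, observe that $\Delta_x-\Delta_y$ multiplies the symbol of $G_1$ by $\kappa^2-|\xi|^2$, which removes its singularity. So the kernel
$$
K'=\lambda^{-1}|x|\one_{|x|>20R}(\Delta_x-\Delta_y)\tilde K
$$
has the form $\mu\int G_1'T'G_2\,d\kappa$, where $|G_1'(x,z)|\les\lambda^{n-1}(\lambda|x|)^{-2n}\one_{|x|>20R}$ for $|z|\le10R$. This $G_1'$ obeys the pointwise bound in Lemma~\ref{lem:free} i). Its adjoint obeys the integral bound in ii), because $\|G_1'w_0\one_{|z|\le10R}\|_{HS}^2\les1/\lambda$. Thus $K'$ satisfies \eqref{eq:base}. Since $1/\lambda\le\delta$, this proves \eqref{eq:loc2} for $B^\pm[T]$ and for its adjoint.

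Finally, a sphere meets a ball of radius $r$ in a set of area $O(r^{n-1})$. Therefore
$$
|\{x:\rho_k(x,y)\le\tau\}|\les\tau^{1+\frac{n-1}k}\,\delta L(y)^{n-1}.
$$
For $k\ge n$, summing over dyadic $\tau$ gives $\int_{|x-y|\ge tL(y)}\rho_k^{-2}dx\les\la t\ra^{n-1-k}\delta L(y)^{n-1}$. As $k$ is arbitrary, Cauchy--Schwarz gives \eqref{eq:loc1}. For $t=0$ we may take $k=n$. \qed

\section{High Energy}\label{sec:high}

We work in setting (H). For $a=1$ the resolvent does not decay in $\lambda$. We then use its Volterra structure in narrow cones, an idea employed for magnetic potentials in \cite{EGS}.

\begin{lemma}\label{lem:lap}
Let $a>1$, or let $a=1$ and $s\ge1$. Given $C$, every real $U$ with $[U]\le C$ is tame, uniformly for $\lambda\geq\Lambda(C)$.
\end{lemma}

\begin{proof}
For $a>1$ use \eqref{eq:R0} and a Neumann series. Let $a=1$. By the Fredholm alternative it suffices to prove $\|wu\|_2\les\|w^{-1}g\|_2$ whenever $u=\mR_0(g-Uu)$ and $wu\in L^2$.

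Write $\chi$ as a finite sum of cut-offs $\chi_j$ supported in narrow cones. Let $\tilde\chi_j$ be slightly larger cut-offs, and let $u_j=\chi_j^\lambda u$. Then
$$
u_j=\tilde\chi_j^\lambda\mR_0\big(\chi_j^\lambda g-[\chi_j^\lambda,U]u-Uu_j\big),\qquad\|w^{-1}[\chi_j^\lambda,U]w^{-1}\|\les\lambda^{-1}.
$$
Take the $x_1$ axis along the cone. Put $h(t)=\|u_j(t,\cdot)\|_{L^2(\R^{n-1})}$ and $X=\|w^{-1}g\|_2+\lambda^{-1}\|wu\|_2$. By \eqref{eq:causal}, $h$ is bounded and
$$
h(t)\les X+\lambda^{-1}\sup h+\int_{-\infty}^t\la t'\ra^{-2\nu}h(t')\,dt'.
$$
For large $\lambda$, Gronwall's inequality gives $\sup h\les X$. Hence $\|wu_j\|_2\les X$. Also $\|u-\sum u_j\|_2=\|\mR^\flat(g-Uu)\|_2\les X$. So $\|wu\|_2\les X$, and the second term of $X$ can be absorbed.
\end{proof}

For large $\lambda$, Lemma~\ref{lem:free} iii) gives $Q-I=O_p(\lambda^{-a})$ for all $p$. By \eqref{eq:off},
\begin{equation}\label{eq:offhigh}
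\|W\psi^\lambda-\psi^\lambda+B_\lambda\|_{p\to p}\les\lambda^{-a}(1+\|B_\lambda\|_{p\to p}).
\end{equation}
Proposition~\ref{prop:low} applies, because $\beta_*\geq\max(a,\frac{n+1}2)$. For Theorem~\ref{thm:main} it therefore remains to bound $B_\lambda$ uniformly and to bound $\sum_{\lambda>\Lambda}B_\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\alpha>\frac12$]
We apply Proposition~\ref{prop:sum} with $R_0=\gamma=1$ and $b=\beta-2\nu$. Since $a>1$ and $s>\frac n2+2-2a$, we have $\mu^2\Theta\les\lambda^{-\eps}$.

Let $\theta_*=\min(a-1,\frac12)$, so that $s_*=\frac n2+1-a-\theta_*$. Use Lemma~\ref{lem:first} with $\theta$ slightly less than $\theta_*$, and note that $\|hf_R\|_{C^s}\les R^{-\beta}$. The three exponents
$$
1-a+\theta,\qquad\tfrac n2+1-a-\theta-s,\qquad\tfrac n2+1-\theta-\beta
$$
are negative. Hence $\|B^\pm[hf_R]\|_{\ad}\les(\lambda R)^{-\eps}$, and likewise for $f_{R_0}$. Together with Lemma~\ref{lem:word}, this also gives $\|B^\pm[S_{R_0}]\|_{\ad}\les\lambda^{-\eps}$. We conclude that $\|B_\lambda\|_{\ad}\les\lambda^{-\eps}$, which is summable.
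\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\alpha=\frac12$]
Now $\mu=1$, $s>\frac n2$ and $\beta>\frac n2+1$. By \eqref{eq:diff} and \eqref{eq:AM}, the operator $B_\lambda=\sum_RB^+[S_R]$ is a sum over dyadic $N,R\ge1$ of pieces covered by Lemma~\ref{lem:loc}, with
$$
AM^{\frac n2}\les N^{\frac n2-s}R^{\frac n2+2\nu-\beta}\le(NR)^{-\eps}.
$$
So $\|B_\lambda\|_{\ad}\les1$. To sum in $\lambda$ we use the maximal function
$$
\mathcal Mh(y)=\sup_{d,\ell>0}\frac1{d\,\ell^{n-1}}\int_{|x-y|\le\ell,\ ||x|-|y||\le d}|h(x)|\,dx .
$$
It is bounded on $L^q$ for $1<q\le\infty$. Indeed, we may assume $d\le\ell$. If $d\ge|y|/2$, the domain lies in $|x-y|\le5d$, and the Hardy--Littlewood maximal function controls the average. If $d<|y|/2$, then $|x|\approx|y|$ and $|\hat x-\hat y|\le2\ell/|y|$. The average is then controlled by the maximal operator on $S^{n-1}$, followed by the one-dimensional maximal operator over radii in $[|y|/2,3|y|/2]$. Both are bounded on $L^q(\R^n)$.

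Let $B$ be one of the pieces or its adjoint. By \eqref{eq:loc2} and Cauchy--Schwarz,
$$
|Bu(x)|^2\les(NR)^{-2\eps}\int\frac{|u(y)|^2\,dy}{\delta L(x)^{n-1}\rho_n(y,x)^2}.
$$
Fix $y$. Where $\rho_n(y,x)\approx\tau$ we have $||x|-|y||\les\tau\delta$ and $|x-y|\les\tau^{1/n}L(x)$. Since $\delta\le R$, the function $L(x)$ takes $O(\log2\tau)$ dyadic values there. Hence, for $h\ge0$,
$$
\int\frac{h(x)\,dx}{\delta L(x)^{n-1}\rho_n(y,x)^2}\les\sum_{\tau\geq1\text{ dyadic}}\tau^{-\frac1n}\log(2\tau)\,\mathcal Mh(y)\les\mathcal Mh(y).
$$
Summing in $N$ and $R$ gives $\int|B_\lambda u|^2h\les\int|u|^2\mathcal Mh$, and the same for $B_\lambda^*$. For $2\le p<\infty$, testing against $h\in L^{(p/2)'}$ yields
$$
\Big\|\Big(\sum_\lambda|B_\lambda u_\lambda|^2\Big)^{\frac12}\Big\|_p\les\Big\|\Big(\sum_\lambda|u_\lambda|^2\Big)^{\frac12}\Big\|_p ,
$$
and the same for $B_\lambda^*$. Since $B_\lambda=\tilde\chi^\lambda B_\lambda\tilde\chi^\lambda$, Littlewood--Paley theory shows that $\sum B_\lambda$ and its adjoint are bounded on $L^p$. Duality gives $1<p\le2$.
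\end{proof}

The same estimates control the tail of the Born series without any smoothness. Let $W^{(j)}=\int(-\mR_0V)^jE\,d\kappa$. The conditions on $\widehat V$ in \cite{EGG} serve only to bound these operators, see \cite[Theorem 2.1]{EGG}. The next result therefore lowers the decay exponent in \cite[Theorem 1.2]{EGG} to $\max(2\alpha,\frac n2+1)$.

\begin{prop}\label{prop:fourier}
Let $a>1$ and $|V|\les\la x\ra^{-\beta}$ with $\beta>\max(a,\frac n2+1)$. Assume condition ii) of Theorem~\ref{thm:main}. Let $(J+1)(a-1)>\frac n2$. If $W^{(1)},\dots,W^{(J)}$ are bounded on $L^p$, then so is $W$.
\end{prop}

\begin{proof}
We have $B_\lambda+\sum_{j=1}^J\chi^\lambda W^{(j)}\psi^\lambda=B^+[(-V\mR_0)^JT_V]$. Telescope the right side over the truncations $V^R$. Each resulting word has at least $J$ resolvents and a factor $f_R$. Lemma~\ref{lem:word} with $s=0$ bounds the sum by
$$
\mu^{J+1}\lambda^{\frac n2}\sum_RR^{\frac n2+2\nu-\beta}\les\lambda^{-\eps}.
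$$
Next, \eqref{eq:pull} with $Y=\mR^\flat V$ gives $\|(1-\chi^\lambda)W^{(j)}\psi^\lambda\|_{p\to p}\les\lambda^{-a}$. By \eqref{eq:offhigh}, $W\psi^\lambda=\sum_{j=0}^JW^{(j)}\psi^\lambda+O(\lambda^{-\eps})$ for large $\lambda$. Sum in $\lambda$ and use Proposition~\ref{prop:low}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We begin with a lower bound for the first Born term. Let $a\ge1$ and let $N$ be large. Put
$$
(d,\lambda)=(n,N)\quad\text{if }a>\tfrac32,\qquad(d,\lambda)=(n-1,N^2)\quad\text{if }a\le\tfrac32 .
$$
Let $z'$ denote the first $d$ coordinates of $z$, and fix a non-zero $0\le\varphi\in C_c^\infty(1,2)$. Define
$$
g_N(z)=\varphi(|z'|)\cos\big(N|z'|-\tfrac{(d-1)\pi}4\big),
$$
multiplied by $\varphi(z_n)$ if $d=n-1$. Below we use the cut-offs $\chi_1=\chi$ and $\chi_2=\psi$.

\begin{lemma}\label{lem:lower}
Let $K$ be the kernel of $B^+[g_N]$ or of its adjoint. If $r$ is a sufficiently large fixed power of $N$, then
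$$
\int_{|x|\le2r}|K(x,re_n)|\,dx\gtrsim N^{s_*}.
$$
\end{lemma}

\begin{proof}
For large $|x|$, the kernels of $\chi^\lambda\mR_0$ and $E$ are non-zero constant multiples of
\begin{gather*}
\kappa^{\frac{n+1}2-a}|x|^{-\frac{n-1}2}\big[e^{i\kappa|x|}+O(|x|^{-1})\big],\\
\kappa^{\frac{n-1}2}|x|^{-\frac{n-1}2}\big[\cos\big(\kappa|x|-\tfrac{(n-1)\pi}4\big)+O(|x|^{-1})\big].
\end{gather*}
Insert these in $B^+[g_N]$, and integrate by parts in $\kappa$ in the term with phase $e^{2i\kappa r}$. For unit vectors $\theta,\omega$ and $|t|\le r^{1/4}$ we get
$$
r^{n-1}B^+[g_N]\big((r+t)\theta,r\omega\big)=c\int e^{i\kappa t}\psi(\tfrac\kappa\lambda)\kappa^{n-a}\,\widehat{g_N}(\kappa(\theta-\omega))\,d\kappa+O(N^Cr^{-\frac34}),
$$
with $c\ne0$. The integral is $O(N^C\la t\ra^{-2})$. Its $L^1_t$ norm dominates the supremum of its integrand. As $|\widehat{g_N}|$ is even, for both choices of $K$ it suffices to prove
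\begin{equation}\label{eq:amp}
\lambda^{n-a}\int_{S^{n-1}}\sup_\kappa\psi(\kappa/\lambda)\,|\widehat{g_N}(\kappa(\theta-e_n))|\,d\theta\gtrsim N^{s_*}.
\end{equation}
By the asymptotics of Bessel functions, $|\widehat{g_N}(k)|\gtrsim N^{-\frac{d-1}2}$ when $|k'|=N$ and, if $d=n-1$, $|k_n|\le1$. Choose $\kappa=N/|(\theta-e_n)'|$.

If $d=n$, then $\kappa/\lambda$ is close to $1$ on a fixed open set of $\theta$. The left side of \eqref{eq:amp} is $\gtrsim N^{n-a-\frac{n-1}2}=N^{s_*}$.

If $d=n-1$, take $\theta$ near $e_n$ with $N|\theta'|$ close to $1$. This set has measure $\approx N^{1-n}$. On it $\kappa/\lambda$ is close to $1$, and $|k_n|=\kappa(1-\theta_n)$ is close to $\frac12$. The left side of \eqref{eq:amp} is $\gtrsim N^{2(n-a)}N^{1-n}N^{-\frac{n-2}2}=N^{s_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Under either hypothesis $s_*>0$. If $s<s_*$, let $X$ be the closure in $\|\cdot\|_{\beta,s}$ of the real functions in $C_c^\infty(|x|<3)$, and let $s<\sigma<s_*$. Otherwise $\beta<\beta_*$, and we may increase $s$ so that $s\ge n$. Then let $X$ be the closure of the real functions in $C_c^\infty(\R^n)$, and let $\max(\beta-a,s_*-\frac14)<\sigma<s_*$.

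We work in the ball of $X$ of small radius $\eps_0$. By \eqref{eq:R0}, and the rescaling used in Lemma~\ref{lem:Blow}, the operator $\la x\ra^{-\beta/2}\mR_0\la x\ra^{-\beta/2}$ is bounded on $L^2$ uniformly in $\kappa>0$. Also $H_0^{-1}\la x\ra^{-\beta}$ is bounded on $L^\infty$. An eigenfunction solves $u=-\mR_0Vu$, so condition ii) holds throughout the ball.

Cook's integral converges uniformly on the ball. Hence $W$ depends strongly continuously on $V$, and $\|W\|_{p\to p}$ is lower semicontinuous in $V$. By Baire's theorem and interpolation with $L^2$, it suffices to prove the following. For each $U\in C_c^\infty$ in the ball there are $f\to0$ in $X$ such that the wave operators of $U+f$ have $L^{p_0}$ and $L^{p_0'}$ norms tending to infinity.

We take $f=\ell^{-a}N^{-\sigma}g_N(\cdot/\ell)$ for a suitable $\ell$, and accordingly replace $\lambda,r$ by $\lambda/\ell,\ell r$. By scaling, Lemma~\ref{lem:lower} holds for $B^+[f]$ with the lower bound $\mathcal A=N^{s_*-\sigma}$. Put $T=T_{U+f}-T_U-f$. We show below that, as $N\to\infty$,
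\begin{equation}\label{eq:err}
\|B^+[T_U]\|_{\ad}=O(1),\qquad\|B^+[T]\|_{\ad}\le(C\eps_0+o(1))\mathcal A,
\end{equation}
with $C$ independent of $U$. For small $\eps_0$ the lower bound then persists for $B_\lambda=B^+[T_{U+f}]$. On the other hand $B_\lambda(\cdot,y)=B_\lambda\chi^\lambda\delta_y$, so H\"older's inequality gives
$$
\int_{|x|\le2r}|B_\lambda(x,y)|\,dx\les(\lambda r)^{n/p'}(1+\|W\|_{p\to p}).
$$
The same holds for the adjoints. As $\lambda r$ is a fixed power of $N$, this proves the theorem with $p_0$ close to $1$. It remains to choose $\ell$ and prove \eqref{eq:err}.

\emph{Case 1: $s<s_*$.} Take $\ell=1$, so that $\|f\|_{\beta,s}\les N^{s-\sigma}$. Lemma~\ref{lem:loc}, with $R$ and $M$ depending only on $U$, bounds $B^+[T_U]$. By \eqref{eq:diff}, each word in $T$ contains $f$, a resolvent, and a factor $U$ or $U+f$. For large $N$ we have $|\partial^\gamma U|\le\eps_0N^{|\gamma|}$ for $|\gamma|\le n$. By \eqref{eq:Z}, Lemma~\ref{lem:loc} applies to $T$ with $R=1$, $M=N$ and $A=\eps_0\mu^2N^{-\sigma}$. Since $\mu^2N^{n/2}\le N^{s_*}$, this gives \eqref{eq:err}.

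\emph{Case 2: $\beta<\beta_*$ and $a\le\frac32$.} Take $\ell=N$, so that $\lambda=N$ and $\|f\|_{\beta,s}\les N^{\beta-a-\sigma}$. Argue as in Case 1, with $R=M=N$ and the weight $w_0^2=\la x\ra^{-\beta}+N^{-1}\la x/N\ra^{-2}$. Here $|f|\les N^{1-a-\sigma}w_0^2$. Since $s\geq n$, we have $|\partial^\gamma U|\les\eps_0w_0^2$ for $|\gamma|\le n$. Thus $A=\eps_0\mu^2N^{1-a-\sigma}$, and $AM^{n/2}=\eps_0\mu\mathcal A$.

\emph{Case 3: $\beta<\beta_*$ and $a>\frac32$.} Here $n\ge3$, because $s_*>0$. Take $\ell=N^{1+\eta}$, with $\eta>0$ so small that $\|f\|_{\beta,s}\les N^{(1+\eta)(\beta-a)-\sigma}\to0$. The frequency is $N^{-\eta}$, and we dilate to setting (L). Then $U$ is supported in $|x|\le1$, and $\|B^\pm[T_U]\|_{\ad}\les_UN^{-\eps\eta}$ by Lemma~\ref{lem:Blow}. The function $f$ is supported in $N\le|x|\le2N$, and $\|f\|_\infty\les N^{-\frac{n+1}2}\mathcal A$. Both $U$ and $U+f$ are tame, by smallness.

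By two uses of \eqref{eq:diff}, $T$ is the sum of $(1-T_U\mR_0)f(1-\mR_0T_U)-f$ and of words containing $f$ twice. By Lemma~\ref{lem:word}, the latter contribute
$$
N^{\frac n2}[f]^2\les N^{4\nu-1-\frac n2}\mathcal A^2=o(\mathcal A),
$$
since $\mathcal A\le N^{1/4}$. We treat the former as in Proposition~\ref{prop:sum}. The remainders \eqref{eq:rem} are $O(N^{\frac n2-1}[f])=o(\mathcal A)$. By Lemma~\ref{lem:first}, the products \eqref{eq:fact} are $O(N^{\eps'-\eps\eta}\mathcal A)$ for every $\eps'>0$. This proves \eqref{eq:err}.
\end{proof}

We turn to $a\le1$, where $\mu\ge1$ and $n=1$ is allowed. The next lemma computes the phase that a high-frequency wave acquires along a straight ray. It is a variant of the high-velocity limits of Enss and Weder \cite{EW}. Let $\mathbf v(\xi)=a|\xi|^{a-2}\xi$.

\begin{lemma}\label{lem:optics}
Let $a\le1$ and $\beta>2$. Let $U_1\in C^1$ and $F$ be real and continuous, with $|U_1|+|\nabla U_1|+|F|\les\la x\ra^{-\beta}$. Let $U_2$ be a real potential depending on $\lambda$, such that $\la x\ra^2(\mu(U_2-U_1)-F)\to0$ uniformly as $\lambda\to\infty$. Let $W_1,W_2$ be the wave operators $W_-$ of $U_1,U_2$. Put
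$$
\Psi(\xi)=\int_0^\infty F(-\tau\mathbf v(\xi))\,d\tau,\qquad G=\chi_1^\lambda\,\zeta(x/r)\,\chi_2^\lambda,
$$
where $\chi_1,\chi_2\in C_c(\R^n\setminus\{0\})$. Then
$$
\lim_{r\to0}\limsup_{\lambda\to\infty}\big\|W_2e^{i\Psi(D/\lambda)}GW_1^*-G\big\|=0 .
$$
\end{lemma}

\begin{proof}
By uniform approximation we may take $\chi_1,\chi_2$ smooth. Let $r\le1$ and $g=\zeta(\cdot/r)$. Choose a real $\tilde F\in C_c^\infty$ with $|F-\tilde F|\le\eps\la x\ra^{-2}$. For $\tau\le0$ put
$$
\Psi_\tau(\xi)=\int_\tau^0\tilde F(\tau'\mathbf v(\xi))\,d\tau',\qquad G_\tau=e^{i\Psi_\tau(D/\lambda)}G .
$$
The functions $e^{i\Psi_\tau}\chi_1$ form a bounded family of cut-offs, which is constant for $\tau\ll0$. On their support $\Psi_{-\infty}=\Psi+O(\eps)$.

Let $U(\tau)=e^{i\tau\mu H_0}Ue^{-i\tau\mu H_0}$ and $\mW_j(\tau)=e^{i\tau\mu(H_0+U_j)}e^{-i\tau\mu H_0}$. The derivative of $\mW_2G_\tau\mW_1^*$ in $\tau$ has norm at most
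\begin{multline}\label{eq:three}
\mu\big\|[U_1(\tau),G_\tau]\big\|+\big\|\big(\mu(U_2-U_1)-\tilde F\big)(\tau)\,G_\tau\big\|\\
+\big\|\big\{\tilde F(\tau)-\tilde F(\tau\mathbf v(D/\lambda))\big\}G_\tau\big\| .
\end{multline}
Note that $\mu H_0=\lambda|D/\lambda|^a$. By non-stationary phase, for each of our cut-offs $\chi_3$,
\begin{equation}\label{eq:escape}
\big\|\one_{|x|\le2c|\tau|}\,e^{-i\tau\mu H_0}\chi_3^\lambda g\big\|\les_k(\lambda|\tau|)^{-k},\qquad|\tau|\ge\tau_0 .
\end{equation}
Here $c,\tau_0>0$ depend only on the supports of $\chi_1,\chi_2$. So the second term in \eqref{eq:three} has integral at most $C\eps+o(1)$, with $C$ independent of $\tilde F$ and $r$.

For the first term, let $m$ be a real cut-off equal to $|\xi|^a$ on these supports. Put $\theta_k(\xi)=\lambda(m(\xi+k/\lambda)-m(\xi))$. Then
$$
e^{-i\tau\mu H_0}\chi_3^\lambda g\chi_2^\lambda e^{i\tau\mu H_0}=\frac1{(2\pi)^n}\int\widehat g(k)\,e^{ik\cdot x}\chi_3\big(\tfrac{D+k}\lambda\big)e^{-i\tau\theta_k(D/\lambda)}\chi_2^\lambda\,dk .
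$$
For any multiplier $b$ we have $\|[U,b^\lambda]\|\le\lambda^{-1}\|\nabla U\|_\infty\|\,|z|\check b\|_1$. Also $\|\,|z|\check\theta_k\|_1\les|k|$. By Duhamel's formula,
$$
\|[U(\tau),G_\tau]\|\les_{r,\tilde F}\lambda^{-1}\la\tau\ra\|\nabla U\|_\infty .
$$
Use this with $U=U_1$ for $|\tau|\le\tau_0$. For $|\tau|>\tau_0$ use it with $U=(1-\zeta(x/c|\tau|))U_1$, and apply \eqref{eq:escape} to the rest of $U_1$. The first term then has integral $\les\lambda^{-a}\int\la\tau\ra^{1-\beta}d\tau+o(1)=o(1)$.

By \eqref{eq:escape}, the third term is negligible outside a bounded interval of $\tau$ that depends on $\tilde F$. For fixed $\tau$ and $k$,
$$
e^{i\tau\mu H_0}e^{ik\cdot x}e^{-i\tau\mu H_0}\chi_3^\lambda g=e^{i\tau k\cdot\mathbf v(D/\lambda)}\chi_3^\lambda e^{ik\cdot x}g+o(1),
$$
and $|e^{ik\cdot x}-1|\le2r|k|$ on the support of $g$. By Fourier inversion for $\tilde F$ and dominated convergence, the third term has integral at most $C_{\tilde F}\,r+o(1)$.

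Finally, $\|U_1(\tau)G^*\|$ is integrable by \eqref{eq:escape}, so $G\mW_1(\tau)^*\to GW_1^*$ in norm as $\tau\to-\infty$. Hence $\mW_2G_\tau\mW_1^*$ converges strongly to $W_2G_{-\infty}W_1^*$. It equals $G$ at $\tau=0$. Integrate \eqref{eq:three}, and let $\lambda\to\infty$, $r\to0$ and $\eps\to0$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $\widehat u$ be a cut-off, with $\|u\|_2=1$. Put $u_\lambda=\lambda^{n/2}u(\lambda\cdot)$. Let $\chi_0$ be a cut-off equal to one on the support of $\widehat u$, and let $G=\chi_0^\lambda\zeta(x/r)\chi_0^\lambda$. Then $\|Gu_\lambda-u_\lambda\|_2\to0$ as $\lambda\to\infty$. Abbreviate $e^{\pm i\Psi(D/\lambda)}$ to $e^{\pm i\Psi}$. Lemma~\ref{lem:optics}, with $\chi_1=\chi_0$ and with $\chi_1=e^{-i\Psi}\chi_0$, gives
\begin{equation}\label{eq:two}
W_2e^{i\Psi}GW_1^*\simeq G,\qquad W_2GW_1^*\simeq e^{-i\Psi}G .
\end{equation}
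Here $\simeq$ means that the difference vanishes in the iterated limit of the lemma.

\emph{The case $a=1$.} Take $U_1=0$ and $U_2=F=V$. By \eqref{eq:two}, we have $\|Wu_\lambda-(e^{-i\Psi(D)}u)_\lambda\|_2\to0$. Thus the dilates of $W$ converge strongly on $L^2$ to $e^{-i\Psi(D)}$. Suppose that $W$ is bounded on $L^1$ or on $L^\infty$. Then so is this multiplier. Its symbol is therefore the Fourier transform of a finite measure, and is continuous at the origin. But $\Psi$ is homogeneous of degree zero, and it is continuous on the sphere, which is connected since $n\ge2$. Hence $\Psi$ is constant.

The same argument applies to each translate of $V$. So $\Phi(x)=\int_0^\infty V(x-\tau\omega)\,d\tau$ does not depend on the unit vector $\omega$. Since $\omega\cdot\nabla\Phi=V$, replacing $\omega$ by $-\omega$ gives $V=0$. This is a contradiction.

\emph{The case $a<1$.} After a translation, $V(0)\ne0$. For a large constant $K$ take
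$$
U_1=V,\qquad U_2=V(\cdot+Ke_1/\mu),\qquad F=K\partial_1V .
$$
Lemma~\ref{lem:optics} applies because $\mu\to\infty$. The operator $W_2$ is $W_1=W$ conjugated by a translation, so it has the same $L^p$ norm. We have
$$
\Psi(\xi)=\frac Ka|\xi|^{1-a}\,\Phi(\hat\xi),\qquad\Phi(\omega)=\int_0^\infty\partial_1V(-\tau\omega)\,d\tau,\qquad\Phi(e_1)=V(0).
$$
Choose $\widehat u$ and $\chi_0$ supported in a cone on which $|\Phi|\ge|V(0)|/2$. Since $0<1-a<1$, the second radial derivative of $\Psi$ has size $K$ on the support of $\chi_0$. By van der Corput's lemma in the radial variable, the kernel of $e^{\pm i\Psi(D)}\chi_0(D)$ is $O(K^{-1/2})$. Interpolation with $L^2$ and scaling give, for $1\le q\le2$,
\begin{equation}\label{eq:disp}
\|e^{\pm i\Psi}G\|_{q\to q'}\,\|u_\lambda\|_q^2\les K^{\frac12-\frac1q},
\end{equation}
uniformly in $\lambda$ and $r$. The $W_j$ are isometries, so \eqref{eq:two} gives
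$$
\la e^{i\Psi}GW_1^*u_\lambda,W_2^*u_\lambda\ra\simeq1,\qquad\la e^{-i\Psi}GW_1u_\lambda,W_2u_\lambda\ra\simeq1 .
$$
If $p>2$, estimate the first pairing by \eqref{eq:disp} with $q=p'$. If $p<2$, estimate the second with $q=p$. In both cases
$$
1\les K^{-|\frac12-\frac1p|}\,\|W\|_{p\to p}^2 .
$$
Since $K$ is arbitrary, $W$ is unbounded on $L^p$.
\end{proof}

\end{document}
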